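\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\NC}{\mathcal{N}_{\mathcal{C}}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Permutational wreath products]{$\mathcal{C}$-Hereditary conjugacy separability of permutational wreath products}
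\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be an extension-closed pseudovariety of finite groups. For an arbitrary action of a group $B$ on a set $X$, we determine when the restricted permutational wreath product $A\wr_X B$ is $\C$-hereditarily conjugacy separable. This extends a theorem of Bishop, Ferov and Pengitore on the regular action. The criterion involves a closing property for periodic points, one for each prime, that plays no role in the regular case. We apply it with $A$ non-trivial, abelian and residually finite. If $B$ is a virtually compact special hyperbolic group and $H$ is quasiconvex, then $A\wr_{B/H}B$ is hereditarily conjugacy separable. If $B$ is virtually polycyclic, then $A\wr_{B/H}B$ is always conjugacy separable, and it is hereditarily so for every $H$ exactly when $B$ is virtually abelian. We also obtain a $3$-generated solvable conjugacy separable group which has a non-conjugacy separable subgroup of every finite index greater than one.
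\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Separability properties record which features of a group remain visible in its finite quotients. A group is \emph{residually finite} if any two distinct elements have distinct images in some finite quotient. It is \emph{conjugacy separable} (\emph{CS}) if any two non-conjugate elements have non-conjugate images in some finite quotient, and \emph{hereditarily conjugacy separable} (\emph{HCS}) if all of its subgroups of finite index are CS.

Throughout the paper, $\C$ denotes an \emph{extension-closed pseudovariety of finite groups}: a non-empty class of finite groups closed under subgroups, quotients and extensions. Allowing only quotients from $\C$ leads to \emph{residually-$\C$} and \emph{$\C$-CS} groups. A group is \emph{$\C$-HCS} if every subgroup that is open in its pro-$\C$ topology is $\C$-CS. We drop $\C$ from the terminology when it consists of all finite groups. Our subject is the behaviour of these properties under restricted permutational wreath products
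\[
A\wr_X B=A^{(X)}\rtimes B,
\]
where $B$ acts on the set $X$ and $A^{(X)}$ is the group of finitely supported functions $X\to A$. The regular action $X=B$ gives the standard wreath product $A\wr B$.

\subsection{Motivation}
Conjugacy separability can be lost on passing to a subgroup of finite index, as shown by Chagas and Zalesskii~\cite{CZ} and, for finitely presented groups, by Martino and Minasyan~\cite{MM}. The hereditary property is more robust, and Minasyan~\cite{Min12} showed that it also controls centralisers in finite quotients. It is known for
\begin{itemize}
\item virtually polycyclic groups (Formanek~\cite{For}, Remeslennikov~\cite{Rem69}),
\item right-angled Artin groups (Minasyan~\cite{Min12}),
\item graph products of HCS groups (Ferov~\cite{Fer}), and
\item virtually compact special hyperbolic groups (Minasyan and Zalesskii~\cite{MZ}).
\end{itemize}

For standard wreath products, residual finiteness was characterised by Gruenberg~\cite{Gru}, conjugacy separability by Remeslennikov~\cite{Rem71}, and $\C$-conjugacy separability by Ferov and Pengitore~\cite{FP}. The hereditary version is the main theorem of Bishop, Ferov and Pengitore.

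\begin{theorem}[\cite{BFP}]\label{thm:BFP}
For non-trivial $\C$-HCS groups $A$ and $B$, the group $A\wr B$ is $\C$-HCS exactly when $B\in\C$, or $A$ is abelian and all cyclic subgroups of $B$ are closed in the pro-$\C$ topology.
\end{theorem}

Less is known for other actions. There is a criterion for residual finiteness, due to Cornulier; see Needham~\cite{Nee}, who extends it to graph wreath products. Luder~\cite{Lud} recently generalised the work of Matthews~\cite{Mat} on the conjugacy problem to permutational wreath products, with applications to polycyclic acting groups and to hyperbolic groups acting with quasiconvex stabilisers. We know of no earlier criterion for hereditary conjugacy separability in this generality.

\subsection{Statement of results}
Write $\NC(B)$ for the set of normal subgroups $N$ of $B$ with $B/N\in\C$. The orbits $Nx$, for $N\in\NC(B)$ and $x\in X$, form a base of a topology on $X$, and we give $X^n$ the product topology. For $b\in B$, $N\in\NC(B)$, $\bx=(x_1,\dots,x_n)\in X^n$ and a prime $p$, put
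\begin{align*}
\Orb_N(b,\bx)&=\{(cb^{k_1}x_1,\dots,cb^{k_n}x_n)\mid c\in C_N(b),\ k_1,\dots,k_n\in\Z\},\\
\Per_p(b)&=\{x\in X\mid b^kx=x\text{ for some $k\geq1$ prime to $p$}\},\\
\Per_p(b,N)&=\{x\in X\mid b^kx\in Nx\text{ for some $k\geq1$ prime to $p$}\}.
\end{align*}

\begin{definition}\label{def:main}
The $B$-set $X$ satisfies the \textbf{$\C$-orbit condition} if every set $\Orb_N(b,\bx)$ is closed in $X^n$. It has the \textbf{$(\C,p)$-closing property} if for all $b\in B$ and $N\in\NC(B)$ there is $L\in\NC(B)$ such that
\[
\Per_p(b,L)\subseteq N\Per_p(b).
\]
\end{definition}

The orbit condition is a separability counterpart of the decision problems in~\cite{Lud}. The closing property is named after the closing lemma of dynamics. It says that a point which almost returns after a number of steps prime to $p$ lies near a periodic point whose period is prime to $p$.

Let $\Pi_\C(A)$ be the set of primes $p$ such that $\Z/p$ belongs to $\C$ and is a quotient of $A$. Our main result, proved in Section~\ref{sec:general}, makes no finiteness assumption on the groups or on the number of orbits.

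\begin{theorem}\label{thm:main}
Let $A$ be a non-trivial group, and let a group $B$ act on a non-empty set $X$. Then $A\wr_XB$ is $\C$-HCS if and only if all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $A$ and $B$ are $\C$-HCS;
\item either every point stabiliser is open in the pro-$\C$ topology of $B$, or $A$ is abelian and $X$ satisfies the $\C$-orbit condition;
\item $X$ has the $(\C,p)$-closing property for every $p\in\Pi_\C(A)$.
\end{enumerate}
Moreover, (i) and (ii) alone imply that $A\wr_XB$ is $\C$-CS.
\end{theorem}

For the regular action, (iii) follows from (i) and (ii), and one recovers Theorem~\ref{thm:BFP}; see Remark~\ref{rem:regular}. In general, the closing properties for different primes are independent of each other and of (i) and (ii), by Example~\ref{ex:primes}. We follow~\cite{BFP} in verifying the centraliser condition by way of quotients with a finite acting group, but we do not use Theorem~\ref{thm:BFP} itself.

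\subsection{Applications}
Sections~\ref{sec:hyp} and~\ref{sec:poly} examine the conditions of Theorem~\ref{thm:main} for two classes of acting groups. In both classes, Theorem~\ref{thm:BFP} shows that $A\wr B$ is HCS for every residually finite abelian $A$. For other actions the two classes behave very differently.

\begin{theorem}\label{thm:hyp}
Let $A$ be a residually finite abelian group. Let $B$ be a virtually compact special hyperbolic group acting on $X$ with finitely many orbits and quasiconvex stabilisers. Then $A\wr_XB$ is HCS.
\end{theorem}

This covers, for instance, $X=B/H$ for every finitely generated subgroup $H$ of a finitely generated virtually free group or a hyperbolic surface group $B$.

\begin{theorem}\label{thm:poly}
Let $A$ be a non-trivial residually finite abelian group, and let $B$ be virtually polycyclic. Then $A\wr_XB$ is CS for every $B$-set $X$. Furthermore, the following are equivalent:
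\begin{enumerate}[label=(\roman*)]
\item $B$ is virtually abelian;
\item $A\wr_XB$ is HCS for every $B$-set $X$ with finitely many orbits;
\item $A\wr_{B/H}B$ is HCS for every $H\leq B$.
\end{enumerate}
\end{theorem}

The failure of the hereditary property can be made explicit.

\begin{corollary}\label{cor:heis}
Let $B$ be the integral Heisenberg group, acting on $\Z^2$ by the maps $(x,y)\mapsto(x+i,y+jx+k)$ with $i,j,k\in\Z$. The $3$-generated torsion-free solvable group $\Z\wr_{\Z^2}B$ is CS, and for every $m\geq2$ it has a normal subgroup of index $m$ that is not CS.
\end{corollary}

\section{Preliminaries}
Groups act on the left, and $B_x$ is the stabiliser of $x$. For $H\leq G$ and $g\in G$, we write $g^H=\{hgh^{-1}\mid h\in H\}$, and $C_H(g)$ is the set of elements of $H$ commuting with $g$. We set $[h,g]=hgh^{-1}g^{-1}$.

\subsection{Profinite topologies}
The \emph{pro-$\C$ topology} of a group $G$ has $\NC(G)$ as a base at the identity. The words open and closed refer to this topology, or to the topologies on $X$ and $X^n$ defined above. Homomorphisms are continuous. Since $\C$ is closed under extensions, the pro-$\C$ topology of an open subgroup agrees with its subspace topology~\cite[Lemma~3.1.4]{RZ}. The closure of $S\subseteq X$ is the intersection of the sets $NS$ with $N\in\NC(B)$.

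\begin{lemma}\label{lem:classes}
The following are equivalent for a group $G$:
\begin{enumerate}[label=(\roman*)]
\item $G$ is $\C$-HCS;
\item for all $g\in G$ and $K\in\NC(G)$, there is an open subgroup $H\leq K$ such that $g^H$ is closed;
\item $g^H$ is closed for every $g\in G$ and every open subgroup $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $g^K$ is a conjugacy class of the open subgroup $K\gen g$, so (i) implies (ii). If $H'\leq H$ are open, then $g^H$ is a finite union of conjugates of $g^{H'}$, so (ii) implies (iii). Taking $g\in H$ in (iii) gives (i).
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $X$ satisfies the $\C$-orbit condition, then $\gen bx$ is closed for all $b\in B$ and $x\in X$.
\end{lemma}
\begin{proof}
If $y$ is in the closure of $\gen bx$, then $(x,y)$ is in the closure of $\Orb_B(b,(x,x))$. Hence $x=cb^ix$ and $y=cb^jx$ for some $c\in C_B(b)$, and $y=b^{j-i}x$.
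\end{proof}

\subsection{Centraliser conditions}
Let $g\in G$ and $K\in\NC(G)$. A subgroup $L\in\NC(G)$ is a \emph{witness} for $(g,K)$ if
\[
[h,g]\in L\ \Longrightarrow\ h\in C_G(g)K\qquad\text{for all }h\in G.
\]
Any smaller member of $\NC(G)$ is then a witness too. The group $G$ satisfies the \emph{$\C$-centraliser condition} if every pair $(g,K)$ has a witness. The next theorem is due to Minasyan~\cite{Min12} for the class of all finite groups.

\begin{theorem}[{Ferov~\cite[Theorem~4.2]{Fer}}]\label{thm:CC}
A group is $\C$-HCS if and only if it is $\C$-CS and satisfies the $\C$-centraliser condition.
\end{theorem}

The following two lemmas are standard; compare~\cite{Fer,BFP}.

\begin{lemma}\label{lem:quotient}
Let $g\in G$ and $K\in\NC(G)$. Suppose that $\pi\colon G\to Q$ is a surjection onto a $\C$-HCS group with $\ker\pi\leq K$ and $\pi^{-1}(C_Q(\pi(g)))\subseteq C_G(g)K$. Then $(g,K)$ has a witness.
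\end{lemma}
\begin{proof}
Let $L$ be the preimage of a witness for $(\pi(g),\pi(K))$. If $[h,g]\in L$, then $\pi(h)\in C_Q(\pi(g))\pi(K)$, and so $h\in C_G(g)K$.
\end{proof}

\begin{lemma}\label{lem:closure}
Open subgroups, retracts and arbitrary restricted direct products of $\C$-HCS groups are $\C$-HCS.
\end{lemma}
\begin{proof}
The claim about open subgroups is clear. If $\rho\colon G\to R$ is a retraction, $g\in R$, and $H$ is an open subgroup of $R$, then $g^H=R\cap g^{\rho^{-1}(H)}$, so Lemma~\ref{lem:classes} applies.

Let $G$ be the restricted direct product of $\C$-HCS groups $G_j$. Non-conjugate elements of $G$ are non-conjugate in some coordinate, so $G$ is $\C$-CS. Given $g=(g_j)$ and $K\in\NC(G)$, choose a witness $L_j$ for $(g_j,K\cap G_j)$ for each of the finitely many $j$ with $g_j\neq1$. The subgroup of all $h$ with $h_j\in L_j$ for these $j$ is a witness for $(g,K)$. Now use Theorem~\ref{thm:CC}.
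\end{proof}

\subsection{Wreath products}\label{sub:wreath}
Let $G=A\wr_XB$. We write $\delta_x(a)\in A^{(X)}$ for the function that takes the value $a$ at $x$ and is trivial elsewhere, so that $b\delta_x(a)b^{-1}=\delta_{bx}(a)$. For any normal subgroup $K$ of $G$, it follows that
\begin{equation}\label{eq:shift}
\delta_{lx}(a)\equiv\delta_x(a)\pmod K\qquad\text{for all }l\in K\cap B.
\end{equation}
Since $\delta_x(A)$ and $\delta_{lx}(A)$ commute when $lx\neq x$, we deduce that
\begin{equation}\label{eq:abelian}
\text{if $K\cap B\not\leq B_x$, then the image of $\delta_x(A)$ in $G/K$ is abelian.}
\end{equation}

When $A$ is abelian, we write $M=A^{(X)}$ additively and denote elements of $G$ by pairs. Then
\begin{equation}\label{eq:conj}
(m,c)(f,b)(m,c)^{-1}=(m+cf-cbc^{-1}m,\ cbc^{-1}).
\end{equation}
In particular, $M^b=\{m\in M\mid bm=m\}$ centralises $(f,b)$.

For $S\leq B$, let $\sigma_S\colon M\to A^{(S\backslash X)}$ sum a function over each $S$-orbit. The use of such sums to detect conjugacy goes back to Matthews~\cite{Mat}. The kernel of $\sigma_S$ is generated by the elements $\delta_{sx}(a)-\delta_x(a)$ with $s\in S$, so $\ker\sigma_{\gen b}=(1-b)M$. By \eqref{eq:conj}, for a given $c\in B$, some element $(m,c)$ conjugates $(f,b)$ to $(f',b)$ if and only if
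\begin{equation}\label{eq:criterion}
c\in C_B(b)\quad\text{and}\quad\sigma_{\gen b}(cf)=\sigma_{\gen b}(f').
\end{equation}
Finally, each $L\in\NC(B)$ gives a surjection
\[
\pi_L\colon G\to G_L=A\wr_{L\backslash X}(B/L),\qquad \pi_L(m,c)=(\sigma_L(m),cL),
\]
whose kernel is the normal closure of $L$ in $G$.

\section{Wreath products \texorpdfstring{$A\wr_XB$ where $B$}{where B} is finite}
This section treats acting groups in $\C$. The case $X=B$ is~\cite[Proposition~3.1]{BFP}. We need arbitrary stabilisers and possibly infinitely many orbits, and we work directly with Lemma~\ref{lem:classes}.

\begin{proposition}\label{prop:finite}
If $A$ is $\C$-HCS and $B\in\C$, then $G=A\wr_XB$ is $\C$-HCS for every $B$-set $X$.
\end{proposition}
\begin{proof}
The subgroup $D=A^{(X)}$ is open in $G$. Fix $g\in Db$, where $b\in B$, and $K\in\NC(G)$. Let $\theta$ be the automorphism of $D$ given by conjugation by $g$.

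For each divisor $d$ of the order of $b$, choose a set $T_d$ of representatives of the $\gen b$-orbits of length $d$. The subgroup $E_d=A^{(T_d)}$ of $D$ is $\C$-HCS by Lemma~\ref{lem:closure}. As $\theta^i(E_d)=A^{(b^iT_d)}$, we have a finite direct decomposition
\[
D=\prod_d\prod_{i=0}^{d-1}\theta^i(E_d).
\]
Write $z=\prod_{d,i}\theta^i(z_{d,i})$ for $z\in D$. The maps $z\mapsto z_{d,i}\in E_d$ are homomorphisms, and hence continuous. Since $g^d\in Db^d$ and $b^d$ centralises the direct factor $E_d$, the automorphism $\theta^d$ acts on $E_d$ as conjugation by some $u_d\in E_d$.

Put $K_d=K\cap E_d\in\NC(E_d)$. Then $H=\prod_{d,i}\theta^i(K_d)$ is an open subgroup of $G$ contained in $K$, and
\[
g^H=Zg,\qquad\text{where } Z=\{k\theta(k)^{-1}\mid k\in H\}.
\]
Suppressing the index $d$, the equation $z=k\theta(k)^{-1}$ reads
\begin{equation}\label{eq:twist}
z_0=k_0uk_{d-1}^{-1}u^{-1},\qquad z_i=k_ik_{i-1}^{-1}\quad(1\leq i<d).
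\end{equation}
We claim that this has a solution with all $k_i\in K_d$ if and only if
\begin{equation}\label{eq:closed}
z_0,\dots,z_{d-1}\in K_d\quad\text{and}\quad z_{d-1}\cdots z_1z_0u\in u^{K_d}.
\end{equation}
Indeed, \eqref{eq:twist} gives $z_i\in K_d$ and $z_{d-1}\cdots z_0u=k_{d-1}uk_{d-1}^{-1}$. Conversely, given \eqref{eq:closed}, choose $k_{d-1}\in K_d$ satisfying this last equation and define $k_{i-1}=z_i^{-1}k_i$ for $i=d-1,\dots,1$.

Both $K_d$ and $u^{K_d}$ are closed in $E_d$, the latter by Lemma~\ref{lem:classes}. Thus $Z$ is closed in $D$, and $g^H$ is closed in $G$. Another application of Lemma~\ref{lem:classes} finishes the proof.
\end{proof}

\section{Wreath products \texorpdfstring{$A\wr_XB$ where $B$}{where B} is arbitrary}\label{sec:general}
Here we prove Theorem~\ref{thm:main}. Subsection~\ref{sub:nec} shows that its conditions are necessary. Subsection~\ref{sub:tech} contains two lifting lemmas for abelian $A$, and Subsection~\ref{sub:main} deduces sufficiency from them. Throughout, $G=A\wr_XB$.

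\subsection{Necessary conditions}\label{sub:nec}

\begin{lemma}\label{lem:nec-orbit}
If $G$ is $\C$-HCS and $A$ is abelian and non-trivial, then $X$ satisfies the $\C$-orbit condition.
\end{lemma}
\begin{proof}
Fix $b\in B$ and a non-zero $a\in A$. By \eqref{eq:shift}, the map $X\to G$, $x\mapsto\delta_x(a)$, is continuous.

We first show that $\gen bx$ is closed. By \eqref{eq:criterion}, the element $(\delta_y(a)-\delta_x(a),b)$ is conjugate to $(0,b)$ exactly when $y\in\gen bx$. So $\gen bx$ is the preimage of a closed conjugacy class under a continuous map.

Now let $\by$ lie in the closure of $\Orb_N(b,\bx)$. Suppose that $x_j\in\gen bx_i$ with $i\neq j$. Then $y_j\in L\gen by_i$ for every $L\in\NC(B)$, so $y_j\in\gen by_i$, and it suffices to prove that $\by\in\Orb_N(b,\bx)$ with the $j$-th coordinate deleted. We may therefore assume that the orbits $\gen bx_i$ are distinct.

These orbits are closed, so there is $N'\leq N$ in $\NC(B)$ for which the sets $N'\gen bx_i$ are pairwise disjoint. The set $\Orb_N(b,\bx)$ is a finite union of sets $\Orb_{N'}(b,t\bx)$ with $t\in C_N(b)$, and $\by$ lies in the closure of one of them. Replacing $(N,\bx)$ by $(N',t\bx)$, we may assume that the sets $N\gen bx_i$ are pairwise disjoint.

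The continuous map $\varphi\colon X^n\to G$ given by $\varphi(z_1,\dots,z_n)=(\sum_i\delta_{z_i}(a),b)$ sends $\Orb_N(b,\bx)$ into $\varphi(\bx)^{MN}$, by \eqref{eq:criterion}. This set is closed by Lemma~\ref{lem:classes}, so it contains $\varphi(\by)$. Hence there is $c\in C_N(b)$ such that every $y_i$ lies in one of the orbits $\gen bcx_j$. As $y_i\in N\gen bx_i$, disjointness forces $j=i$. Thus $\by\in\Orb_N(b,\bx)$.
\end{proof}

\begin{lemma}\label{lem:nec-closing}
If $G$ is $\C$-HCS, then $X$ has the $(\C,p)$-closing property for every $p\in\Pi_\C(A)$.
\end{lemma}
\begin{proof}
Choose a homomorphism $\alpha\colon A\to\Z/p$ and $a\in A$ with $\alpha(a)=1$. Fix $b\in B$ and $N\in\NC(B)$. The set $Z=X\setminus N\Per_p(b)$ is invariant under $N$ and $b$. So the formula
\[
\chi(fn)=\sum_{x\in Z}\alpha(f(x))\qquad(f\in A^{(X)},\ n\in N)
\]
defines a homomorphism from the open subgroup $A^{(X)}N$ to $\Z/p$. Its kernel is open in $G$, and therefore contains some $K\in\NC(G)$.

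If $fn$ commutes with $b$, then $f$ is constant on $\gen b$-orbits and trivial on the infinite ones. Every finite $\gen b$-orbit in $Z$ has length divisible by $p$, so $\chi(fn)=0$. Hence $\chi$ vanishes on $A^{(X)}N\cap C_G(b)K$.

Let $K'$ be a witness for $(b,K)$, and put $L=K'\cap B$. Suppose that $x\in Z\cap\Per_p(b,L)$. The least $k\geq1$ with $b^kx\in Lx$ is prime to $p$. The factors of
\[
f=\delta_x(a)\delta_{bx}(a)\cdots\delta_{b^{k-1}x}(a)
\]
commute, and \eqref{eq:shift} gives $bfb^{-1}\equiv f\pmod{K'}$. So $f\in C_G(b)K$, whereas $\chi(f)=k\neq0$ in $\Z/p$. This contradiction shows that $\Per_p(b,L)\subseteq N\Per_p(b)$.
\end{proof}

\subsection{Preliminary technical statements}\label{sub:tech}
In this subsection $A$ is abelian, and we use the notation of Subsection~\ref{sub:wreath}. The orbit condition lets us approximate the $B$-component of a conjugator found in $G_L$.

\begin{lemma}\label{lem:lift-conj}
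Suppose that $B$ is $\C$-HCS and that $X$ satisfies the $\C$-orbit condition. Let $g,g'\in G$ and $N\in\NC(B)$. Then there is $L\leq N$ in $\NC(B)$ with the following property: whenever $h\in G$ satisfies $\pi_L(hgh^{-1})=\pi_L(g')$, some $h'\in hMN$ satisfies $h'gh'^{-1}=g'$.
\end{lemma}
\begin{proof}
Write $g=(f,b)$ and $g'=(f',b')$. If $b$ and $b'$ are not conjugate in $B$, choose $L$ so that they are not conjugate in $B/L$; then no such $h$ exists. Otherwise we may assume that $b'=b$, because conjugating $g'$ does not affect the assertion.

Modulo $(1-b)M$, write
\[
f\equiv\sum_{i=1}^n\delta_{x_i}(a_i),\qquad f'\equiv\sum_{j=1}^{n'}\delta_{y_j}(a'_j),
\]
where all $a_i,a'_j$ are non-zero, the $x_i$ lie in distinct $\gen b$-orbits, and so do the $y_j$. Let $T$ be a transversal for $C_N(b)$ in $C_B(b)$; it is finite. By Lemma~\ref{lem:cyclic} and the orbit condition, there is $L_1\leq N$ in $\NC(B)$ such that, with $S=L_1\gen b$:
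\begin{enumerate}[label=(\alph*)]
\item the $x_i$ lie in distinct $S$-orbits, and so do the $y_j$;
\item if $n=n'$, $t\in T$, $\tau\in\Sym(n)$, and $\Orb_N(b,t\bx)$ meets $\prod_iL_1y_{\tau(i)}$, then $\Orb_N(b,t\bx)$ contains $(y_{\tau(1)},\dots,y_{\tau(n)})$.
\end{enumerate}
Let $L\leq L_1$ be a witness for $(b,L_1)$ in $B$.

Suppose that $h=(m,c)$ satisfies $\pi_L(hgh^{-1})=\pi_L(g')$. Then $[c,b]\in L$, so $c\in c_1L_1$ for some $c_1\in C_B(b)$. Equation \eqref{eq:conj} now gives $\sigma_S(c_1f)=\sigma_S(f')$. The element $c_1$ preserves $(1-b)M$ and permutes the $S$-orbits. By (a), we conclude that $n=n'$ and that for some $\tau\in\Sym(n)$,
\[
a_i=a'_{\tau(i)}\quad\text{and}\quad y_{\tau(i)}\in Sc_1x_i\qquad(1\leq i\leq n).
\]
Choose $t\in T$ with $c_1\in C_N(b)t$. By (b), there is $c'\in C_N(b)t\subseteq cN$ such that $y_{\tau(i)}\in\gen bc'x_i$ for all $i$; when $n=0$, take $c'=c_1$. Then $\sigma_{\gen b}(c'f)=\sigma_{\gen b}(f')$, and \eqref{eq:criterion} provides the required element $h'=(m',c')$.
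\end{proof}

The closing property takes care of the component in $M$.

\begin{lemma}\label{lem:lift-inv}
Suppose that $X$ has the $(\C,p)$-closing property for every $p\in\Pi_\C(A)$. Let $b\in B$ and $K\in\NC(G)$. Then there is $L\leq K\cap B$ in $\NC(B)$ such that every $m\in M$ with $\sigma_L(bm)=\sigma_L(m)$ belongs to $M^b+(K\cap M)$.
\end{lemma}
\begin{proof}
Put $N=K\cap B$. Let $\chi\colon M\to Q$ be the quotient map with kernel $M^b+(K\cap M)$. Then $Q\in\C$, and $\chi$ factors through $\sigma_N$ by \eqref{eq:shift}. Every prime $p$ dividing $|Q|$ lies in $\Pi_\C(A)$, since a surjection $M\to\Z/p$ is non-trivial on some $\delta_x(A)$. Applying the closing property finitely many times, we find $L\leq N$ in $\NC(B)$ such that
\begin{equation}\label{eq:choice}
\Per_p(b^j,L)\subseteq N\Per_p(b^j)\quad\text{whenever $p$ divides $|Q|$ and }1\leq j\leq|Q|\,|B:N|.
\end{equation}

For $x\in X$, $a\in A$ and $\ell\geq1$, write $s(x,a,\ell)=\sum_{i=0}^{\ell-1}\delta_{b^ix}(a)$. Let $r(x)$ be the least $r\geq1$ with $b^rx\in Lx$. A finitely supported $b$-invariant function on $L\backslash X$ is a sum of functions $\sigma_L(s(x,a,r(x)))$. Since $\chi$ factors through $\sigma_L$, it is enough to prove that $\chi(s(x,a,r(x)))=0$.

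Fix $x$ and $a$, and put $r=r(x)$. Let $d\geq1$ be least with $b^dx\in Nx$, so that $d\mid r$ and $d\leq|B:N|$. Let $e$ be the order of $u=\chi(s(x,a,d))$ in $Q$. As $\chi$ factors through $\sigma_N$, we have
\begin{equation}\label{eq:multiple}
\chi(s(y,a,\ell))=\frac{\ell}{d}\,u\qquad\text{whenever $y\in Nx$ and $d\mid\ell$.}
\end{equation}
If $y\in Nx$ is fixed by $b^\ell$, then $d\mid\ell$ and $s(y,a,\ell)\in M^b\leq\ker\chi$. Therefore
\begin{equation}\label{eq:divides}
de\mid\ell\qquad\text{whenever $b^\ell$ fixes a point of $Nx$.}
\end{equation}

By \eqref{eq:multiple}, it remains to show that $de\mid r$. If this fails, there is a prime $p$ such that $r=p^ik$ with $p\nmid k$ and $p^{i+1}\mid de$. Since $d\mid r$, this prime divides $e$, and hence $|Q|$. Moreover, $p^i\leq de\leq|Q|\,|B:N|$ and $x\in\Per_p(b^{p^i},L)$. By \eqref{eq:choice}, some point of $Nx$ is fixed by $b^{p^ik'}$ with $p\nmid k'$. Then \eqref{eq:divides} gives $p^{i+1}\mid p^ik'$, a contradiction.
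\end{proof}

\subsection{Main statements}\label{sub:main}
In the next two propositions, $A$ may be trivial and $X$ may be empty.

\begin{proposition}\label{prop:abelian}
Suppose that $A$ and $B$ are $\C$-HCS, that $A$ is abelian, and that $X$ satisfies the $\C$-orbit condition. Then $G$ is $\C$-CS. If $X$ also has the $(\C,p)$-closing property for every $p\in\Pi_\C(A)$, then $G$ is $\C$-HCS.
\end{proposition}
\begin{proof}
Each group $G_L$ is $\C$-HCS by Proposition~\ref{prop:finite}. By Lemma~\ref{lem:lift-conj}, non-conjugate elements of $G$ remain non-conjugate in some $G_L$. Hence $G$ is $\C$-CS.

Assume the closing properties, and fix $g=(f,b)\in G$ and $K\in\NC(G)$. Let $L_1\leq K\cap B$ be given by Lemma~\ref{lem:lift-inv}. Let $L\leq L_1$ be given by Lemma~\ref{lem:lift-conj} with $g'=g$ and $N=L_1$. Note that $\ker\pi_L\leq K$.

Suppose that $\pi_L(h)$ commutes with $\pi_L(g)$. Then $h=h'(m,l)$ with $h'\in C_G(g)$, $m\in M$ and $l\in L_1$. It follows that $\pi_{L_1}(m,1)$ commutes with $\pi_{L_1}(g)$, which means that $\sigma_{L_1}(bm)=\sigma_{L_1}(m)$. Thus $m\in M^b+(K\cap M)$. Since $M^b\leq C_G(g)$ and $l\in K$, we obtain $h\in C_G(g)K$. Lemma~\ref{lem:quotient} and Theorem~\ref{thm:CC} now show that $G$ is $\C$-HCS.
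\end{proof}

\begin{proposition}\label{prop:open}
Suppose that $A$ and $B$ are $\C$-HCS and that every point stabiliser is open. Then $G$ is $\C$-CS. If $X$ also has the $(\C,p)$-closing property for every $p\in\Pi_\C(A)$, then $G$ is $\C$-HCS.
\end{proposition}
\begin{proof}
Any two elements of $G$ lie in a retract $A\wr_{X_0}B$, where $X_0$ is a finite $B$-invariant set. Choose $N_0\in\NC(B)$ acting trivially on $X_0$. The retract is isomorphic to the subgroup of $(A\wr_{X_0}(B/N_0))\times B$ consisting of the pairs whose entries have the same image in $B/N_0$. This subgroup is open, so it is $\C$-HCS by Proposition~\ref{prop:finite} and Lemma~\ref{lem:closure}. Composing the retraction with suitable quotient maps shows that $G$ is $\C$-CS.

Assume the closing properties. Fix $g=fb$, with $f\in A^{(X)}$ and $b\in B$, and $K\in\NC(G)$. Choose $N\leq K\cap B$ in $\NC(B)$ fixing $\supp(f)$ pointwise. Let $Y$ be the set of fixed points of $N$, and put $Z=X\setminus Y$. Both sets are $B$-invariant. Let $A_1$ be the largest abelian quotient of $A$ whose exponent divides $|G:K|$. By \eqref{eq:abelian}, the natural surjection
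\[
\pi\colon G\to Q=\bigl(A^{(Y)}\times A_1^{(Z)}\bigr)\rtimes B
\]
has kernel contained in $K$.

We check that $Q$ is $\C$-HCS. By Pr\"ufer's theorem, $A_1$ is a direct sum of cyclic groups of orders dividing $|G:K|$. These belong to $\C$, so $A_1$ is $\C$-HCS. The $B$-set $Z$ is discrete, and thus satisfies the orbit condition. It inherits the closing properties from $X$, and $\Pi_\C(A_1)\subseteq\Pi_\C(A)$. Hence $A_1\wr_ZB$ is $\C$-HCS by Proposition~\ref{prop:abelian}. Now $Q$ is isomorphic to the open subgroup of
\[
\bigl(A\wr_Y(B/N)\bigr)\times(A_1\wr_ZB)
\]
consisting of the pairs whose entries have the same image in $B/N$. So $Q$ is $\C$-HCS by Proposition~\ref{prop:finite} and Lemma~\ref{lem:closure}.

Let $h_Y\in A^{(Y)}$, $h_Z\in A_1^{(Z)}$ and $c\in B$. Since $\supp(f)\subseteq Y$, the element $h_Yh_Zc$ commutes with $\pi(g)$ if and only if $h_Yc$ commutes with $fb$ in $A\wr_YB$ and $h_Z$ is constant on $\gen b$-orbits. The same description holds for $C_G(g)$, with $A$ in place of $A_1$. Composing $h_Z$ with a set-theoretic section $A_1\to A$ that preserves the identity, we see that $C_Q(\pi(g))=\pi(C_G(g))$. Lemma~\ref{lem:quotient} and Theorem~\ref{thm:CC} complete the proof.
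\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency and the final assertion follow from Propositions~\ref{prop:abelian} and~\ref{prop:open}.

Conversely, let $G$ be $\C$-HCS. Its retract $B$ is $\C$-HCS, and (iii) is Lemma~\ref{lem:nec-closing}. If $A$ is abelian, then it is residually-$\C$, being a subgroup of $G$, and is therefore $\C$-HCS. In this case (ii) is Lemma~\ref{lem:nec-orbit}.

Suppose that $A$ is not abelian, and let $x\in X$. There is $K\in\NC(G)$ such that $\delta_x(A)$ has non-abelian image in $G/K$. By \eqref{eq:abelian}, $B_x$ contains $K\cap B$, and so is open. The open subgroup $A^{(X)}B_x$ retracts onto $\delta_x(A)$, so $A$ is $\C$-HCS by Lemma~\ref{lem:closure}.
\end{proof}

\begin{remark}\label{rem:regular}
To recover Theorem~\ref{thm:BFP}, let $B$ be $\C$-HCS and $X=B$. The stabilisers are open exactly when $B\in\C$. By Lemma~\ref{lem:cyclic}, the orbit condition implies that cyclic subgroups are closed.

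Suppose conversely that cyclic subgroups are closed, which includes the case $B\in\C$. The set $\Orb_N(b,\bx)$ consists of the tuples $\by$ satisfying the closed conditions
\[
y_1x_1^{-1}\in C_B(b)\cap N\gen b\quad\text{and}\quad(y_1x_1^{-1})^{-1}y_ix_i^{-1}\in\gen b\ \text{ for all }i,
\]
so the orbit condition holds. Every closing property holds as well. Indeed, if $b\in\gen{b^p}$, then $b$ has finite order prime to $p$, and $\Per_p(b)=X$. Otherwise $b\notin\gen{b^p}L$ for some $L\in\NC(B)$. Then $p$ divides the order of $bL$, and $\Per_p(b,L)$ is empty.
\end{remark}

From now on, $\C$ is the class of all finite groups.

\begin{example}\label{ex:primes}
Let $\Sigma$ be a non-empty set of primes, and let $X$ be the disjoint union of the sets $\Z/p^{j+1}$ with $p\in\Sigma$ and $j\geq0$. Let $B=\Z^2=\gen{s,t}$ act on $\Z/p^{j+1}$ so that $s$ adds $1$ and $t$ adds $p^j$. All stabilisers are open.

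If $p\notin\Sigma$, then $\Per_p(b)=X$ for all $b$, and the $p$-closing property holds. If $p\in\Sigma$, then the $B$-orbit $\Z/p^{j+1}$ is disjoint from $\Per_p(t)$. It is nevertheless contained in $\Per_p(t,L)$ whenever $p^{j+1}$ does not divide $|B:L|$, because $t$ then acts on it as a power of $s^{|B:L|}$. So the $p$-closing property fails.

Consequently, for every HCS group $A$, the group $A\wr_X\Z^2$ is CS, and it is HCS if and only if $A$ has no quotient of order $p$ with $p\in\Sigma$.
\end{example}

\section{Wreath products with a hyperbolic acting group}\label{sec:hyp}
This section is devoted to Theorem~\ref{thm:hyp}. A group is \emph{compact special} if it is the fundamental group of a compact special cube complex in the sense of Haglund and Wise~\cite{HW}. Such groups are torsion-free, and their subgroups of finite index are again compact special.

Let $B$ be a virtually compact special hyperbolic group. We use the following known facts.
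\begin{enumerate}[label=(H\arabic*)]
\item Cyclic subgroups, centralisers of elements, and finite intersections of quasiconvex subgroups are quasiconvex. If $b$ has infinite order, then $\gen b$ has finite index in $C_B(b)$~\cite[Chapter~III.$\Gamma$]{BH}.
\item For a quasiconvex subgroup $H$, there is a bound on the number of distinct cosets $g_1H,\dots,g_nH$ such that $\bigcap_ig_iHg_i^{-1}$ is infinite~\cite{GMRS}.
\item Quasiconvex subgroups are closed, and are themselves virtually compact special and hyperbolic. If $B$ is compact special, then each quasiconvex subgroup is a retract of a subgroup of finite index~\cite[Sections~6 and~7]{HW}.
\item A product of two quasiconvex subgroups is closed, by (H3) and~\cite{Min06}.
\item $B$ is HCS~\cite[Theorem~1.1]{MZ}.
\item $B$ is \emph{omnipotent}~\cite{Wise}; see also~\cite[Corollary~1.3]{She}. That is, suppose that $g_1,\dots,g_n$ have infinite order, and that no non-trivial powers of $g_i$ and $g_j$ are conjugate when $i\neq j$. Then there is $\kappa\geq1$ such that, for any $r_1,\dots,r_n\geq1$, the elements $g_i$ have orders $\kappa r_i$ in some finite quotient of $B$.
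\item Every finite $p$-subgroup of the profinite completion $\widehat B$ is conjugate into $B$. Boggi and Zalesskii~\cite{BZ} prove this for residually finite, cohomologically good groups of finite virtual cohomological dimension, and $B$ is such a group by~\cite[Section~3]{MZ}.
\end{enumerate}

\subsection{The orbit condition}

\begin{lemma}\label{lem:hyp-orbit}
Every $B$-set $X$ with quasiconvex stabilisers satisfies the orbit condition.
\end{lemma}
\begin{proof}
We first show, by induction on $n$, that every quasiconvex subgroup $C$ has closed orbits on $X^n$. For $n=1$ this is (H4).

Let $(\by,y)$ lie in the closure of $C(\bx,x)$, where $\bx,\by\in X^{n-1}$. By induction $\by\in C\bx$, so we may assume that $\by=\bx$. The stabiliser $S$ of $\bx$ in $C$ is quasiconvex. Let $N\in\NC(B)$. The set $C\bx\setminus(C\cap N)\bx$ is a finite union of $(C\cap N)$-orbits, so it is closed by induction. Hence there is $c\in C$ with $c\bx\in(C\cap N)\bx$ and $cx\in Ny$. Then $c\in NS$, and so $y\in NSx$. Since $N$ is arbitrary and $Sx$ is closed, we get $y\in Sx$. This completes the induction.

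If $b$ has finite order, then $\Orb_N(b,\bx)$ is a finite union of orbits of the quasiconvex subgroup $C_N(b)$. If $b$ has infinite order, then by (H1) it is a finite union of products $\prod_i\gen btx_i$ with $t\in C_N(b)$. In either case it is closed.
\end{proof}

\subsection{The closing property}
In this subsection, bars denote closures in $\widehat B$. For an element $g$ of a profinite group, let $g_p$ be its component in the Sylow $p$-subgroup of the procyclic group that it generates. The map $g\mapsto g_p$ commutes with continuous homomorphisms and with taking powers. In a finite group, $g_p\in\gen{g^k}$ for every $k$ prime to $p$, and $\gen{g_p}=\gen{g^k}$ for some such $k$.

The use of a retraction in the next proof follows an idea of Ribes and Zalesskii~\cite{RZ16}.

\begin{lemma}\label{lem:p-part}
Let $H\leq B$ be quasiconvex, let $b\in B$, and let $p$ be a prime. Put $E=\{g\in B\mid gH\in\Per_p(b)\}$. If $\gamma\in\widehat B$ satisfies $\gamma^{-1}b_p\gamma\in\overline H$, then $\gamma\in\overline E$.
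\end{lemma}
\begin{proof}
Since $EH=E$, we have $\overline E\,\overline H=\overline E$.

\medskip\noindent\textbf{Case 1:} $b$ has finite order.

Here $b_p\in B$, and $E=\{g\in B\mid g^{-1}b_pg\in H\}$. Subgroups of finite index in $H$ are closed in $B$ by (H3), so $\overline H$ is the profinite completion of $H$. Applying (H7) to $H$, we find $\eta\in\overline H$ such that $h=(\gamma\eta)^{-1}b_p(\gamma\eta)$ lies in $H$.

Given $N\in\NC(B)$, choose $g\in B$ with $\gamma\eta\in g\overline N$. Then $h$ lies in the closure of $(g^{-1}b_pg)^N$, a set that is closed in $B$ by (H5) and Lemma~\ref{lem:classes}. So $gn\in E$ for some $n\in N$, and $\gamma\eta\in E\overline N$. As $N$ is arbitrary, $\gamma\eta\in\overline E$, and hence $\gamma\in\overline E$.

\medskip\noindent\textbf{Case 2:} $b$ has infinite order.

Let $E'$ be the set of $g\in B$ such that $gH$ is fixed by a non-trivial power of $b$. We first show that $\gamma\in\overline{E'}$.

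Let $N\in\NC(B)$. Applying (H3) inside a compact special subgroup of finite index in $N$, we obtain a compact special subgroup $U\leq N$ of finite index and a retraction $\rho\colon U\to U\cap H$. It extends to a continuous endomorphism $\widehat\rho$ of $\overline U=\widehat U$. This endomorphism fixes $\overline{U\cap H}$ pointwise, and $\overline{U\cap H}=\overline U\cap\overline H$ because $\overline U$ is open.

Write $\gamma=g\nu$ with $g\in B$ and $\nu\in\overline U$, and choose $m\geq1$ with $u=g^{-1}b^mg\in U$. The element $\nu^{-1}u_p\nu=(\gamma^{-1}b_p\gamma)^m$ lies in $\overline U\cap\overline H$. Applying $\widehat\rho$ gives
\[
\nu^{-1}u_p\nu=\widehat\rho(\nu)^{-1}\rho(u)_p\,\widehat\rho(\nu).
\]
Thus, in every finite quotient of $U$, the orders of $u$ and $\rho(u)$ are divisible by the same power of $p$.

We now apply (H6) to $U$ twice. With the single element $u$ and $r_1=p$, it shows that $\rho(u)\neq1$, so $\rho(u)$ has infinite order. With the pair $u,\rho(u)$ and $(r_1,r_2)=(p,1)$, it shows that $v^{-1}u^iv\in\gen{\rho(u)}\leq H$ for some $v\in U$ and $i\neq0$. Hence $gv\in E'$ and $\gamma\in E'\overline N$. As $N$ is arbitrary, $\gamma\in\overline{E'}$.

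By (H2), $E'$ is a finite union of left cosets of $H$. So $\gamma\in g'\overline H$ for some $g'\in E'$, and then $g'^{-1}b_pg'\in\overline H$. Let $r$ be the length of the $\gen b$-orbit of $g'H$. Since $H$ is closed, there is $L\in\NC(B)$ with $g'^{-1}b^ig'\notin HL$ for $0<i<r$. In $B/L$, the images of $b_p$ and $b^k$ generate the same subgroup for some $k$ prime to $p$. Then $g'^{-1}b^kg'\in HL$, which forces $r\mid k$. Therefore $g'\in E$, and $\gamma\in\overline E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
In view of (H5), Lemma~\ref{lem:hyp-orbit} and Proposition~\ref{prop:abelian}, it remains to verify the $p$-closing property for every prime $p$. There are finitely many orbits, so we may assume that $X=B/H$.

Fix $b\in B$ and $N\in\NC(B)$, and let $E$ be as in Lemma~\ref{lem:p-part}. The closed sets
\[
\Gamma_L=\{\gamma\in\widehat B\mid\gamma^{-1}b_p\gamma\in H\overline L\}\qquad(L\in\NC(B))
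\]
form a downward directed family. By Lemma~\ref{lem:p-part}, their intersection lies in $\overline E$, and hence in the open set $\overline NE$. By compactness, $\Gamma_L\subseteq\overline NE$ for some $L$.

If $gH\in\Per_p(b,L)$, then $g^{-1}b^kg\in HL$ for some $k$ prime to $p$, so $g\in\Gamma_L$. Thus $g\in B\cap\overline NE=NE$, which says that $gH\in N\Per_p(b)$.
\end{proof}

\section{Wreath products with a virtually polycyclic acting group}\label{sec:poly}
We finish by proving Theorem~\ref{thm:poly} and Corollary~\ref{cor:heis}. Throughout this section, $B$ is virtually polycyclic, and hence HCS~\cite{For,Rem69}. We use the theorem of Lennox and Wilson~\cite{LW} that, in a virtually polycyclic group, the product of any two subgroups is closed.

\begin{lemma}\label{lem:poly-orbit}
Every $B$-set $X$ satisfies the orbit condition.
\end{lemma}
\begin{proof}
The direct power $B^n$ acts on $X^n$, and $\Orb_N(b,\bx)$ is the orbit of $\bx$ under the subgroup
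\[
D=\{(cb^{k_1},\dots,cb^{k_n})\mid c\in C_N(b),\ k_i\in\Z\}.
\]
Any point in the closure of this orbit has the form $g\bx$, where $g$ lies in the closure of $D(B_{x_1}\times\dots\times B_{x_n})$ in $B^n$. This product is closed by~\cite{LW}, so $g\bx\in D\bx$.
\end{proof}

\begin{lemma}\label{lem:vab}
If $B$ is virtually abelian and $X$ has finitely many orbits, then $X$ has the $p$-closing property for every prime $p$.
\end{lemma}
\begin{proof}
Fix $b$ and $N$. Shrinking $N$, we may assume that it is abelian. Replacing $b$ by a power with exponent prime to $p$ changes neither $\Per_p(b)$ nor any $\Per_p(b,L)$. So we may also assume that the order $q$ of $bN$ is a power of $p$.

Let $L_j\in\NC(B)$ be the subgroup of $p^j$-th powers in $N$. The order of $bL_j$ is a power of $p$, so $\Per_p(b,L_j)=\{y\mid by\in L_jy\}$. These sets decrease with $j$, and there are finitely many $N$-orbits. It therefore suffices to show that an orbit $Y=Nx$ which meets all of them also meets $\Per_p(b)$.

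Such an orbit is $b$-invariant. Identify it with the finitely generated abelian group $V=N/(N\cap B_x)$, written additively. Then $b$ acts by $v\mapsto\phi v+w$, where $w\in V$ and the automorphism $\phi$, induced by conjugation, satisfies $\phi^q=1$. Our assumption says that $w\in(1-\phi)V+p^jV$ for every $j$. So the image of $w$ in $V/(1-\phi)V$ has finite order $k$ prime to $p$.

The element $b^k$ acts by $v\mapsto\phi^kv+w'$, where
\[
w'=(1+\phi+\dots+\phi^{k-1})w\in kw+(1-\phi)V=(1-\phi)V.
\]
Each of $\phi$ and $\phi^k$ is a power of the other, so $(1-\phi)V=(1-\phi^k)V$. Hence $w'=(1-\phi^k)v$ for some $v$, and this $v$ is fixed by $b^k$.
\end{proof}

\begin{lemma}\label{lem:failure}
Suppose that $B$ has a free abelian normal subgroup $V$ whose centraliser has infinite index. Then, for every prime $p$, some transitive $B$-set does not have the $p$-closing property.
\end{lemma}
\begin{proof}
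Write $V^i$ for the subgroup of $i$-th powers in $V$. Some $t\in B$ acts on $V$ with infinite order. Replacing $t$ by a power, we may assume that it acts trivially on $V/V^p$. By the binomial theorem, $t^{p^j}$ then acts trivially on $V/V^{p^j}$ for every $j$.

Some member $w$ of a basis of $V$ commutes with no non-trivial power of $t$. Put $H=\gen w$ and $X=B/H$, and let $S$ be the normaliser of $H$. Then $S\cap\gen t=\{1\}$. If a non-trivial power of $w$ fixes $gH$, then the infinite cyclic direct factors $H$ and $g^{-1}Hg$ of $V$ intersect non-trivially, and so coincide. Thus $\Per_p(w)\subseteq S/H$.

Choose a prime $q\neq p$. By~\cite{LW}, there is $N\in\NC(B)$ such that $t^i\notin N\gen{t^q}S$ for $0<i<q$. It follows that $t^{p^j}\notin NS$, and therefore
\[
t^{p^j}H\notin N\Per_p(w)\qquad\text{for all }j\geq0.
\]
On the other hand, let $L\in\NC(B)$ have index $p^jk$ with $p\nmid k$. Then $t^{-p^j}wt^{p^j}\in wV^{p^j}$, so
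\[
t^{-p^j}w^kt^{p^j}\in w^kV^{p^jk}\subseteq HL.
\]
Hence $t^{p^j}H\in\Per_p(w,L)$, and the closing property fails for $w$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Conjugacy separability follows from Lemma~\ref{lem:poly-orbit} and Proposition~\ref{prop:abelian}. Together with Lemma~\ref{lem:vab}, they show that (i) implies (ii). Clearly (ii) implies (iii).

Suppose that $B$ is not virtually abelian. We claim that some subgroup $B_0$ of finite index has a quotient $B_0/R$ satisfying the hypothesis of Lemma~\ref{lem:failure}. By the maximal condition, $B$ has a quotient $P$ that is not virtually abelian, while all proper quotients of $P$ are. Being infinite and virtually polycyclic, $P$ has a non-trivial free abelian normal subgroup $V$. If $C_P(V)$ has infinite index, the claim holds. Otherwise $P$ is virtually nilpotent, since $C_P(V)/V$ is virtually abelian. Take a torsion-free nilpotent subgroup $P_0$ of finite index in $P$. A maximal abelian normal subgroup of $P_0$ is free abelian, equals its own centraliser in $P_0$, and has infinite index. So $P_0$ satisfies the hypothesis, which proves the claim.

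As $A$ is non-trivial, abelian and residually finite, it has a quotient of prime order $p$. Lemma~\ref{lem:failure} gives $R\leq H\leq B_0$ such that the $(B_0/R)$-set $X_0=B_0/H$ fails the $p$-closing property, say for $bR$ and $N_0/R$. Choose $N\leq N_0$ in $\NC(B)$, and regard $X_0$ as a subset of $X=B/H$.

For each $L\leq N$ in $\NC(B)$, the orbits of $L$ and of $LR$ on $X_0$ coincide. Hence some $x\in X_0\cap\Per_p(b,L)$ has the property that $N_0x$, and so also $Nx$, is disjoint from $\Per_p(b)$. Thus $X$ fails the $p$-closing property, and $A\wr_{B/H}B$ is not HCS by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heis}]
The group $B$ is $2$-generated, torsion-free and nilpotent, and it acts transitively. So $G=\Z\wr_{\Z^2}B$ is $3$-generated, torsion-free and solvable. It is CS by Theorem~\ref{thm:poly}.

Let $\varepsilon\colon G\to\Z$ be the homomorphism that is trivial on $B$ and sends a function to the sum of its values. The subgroup $H=\varepsilon^{-1}(m\Z)$ is normal of index $m$. Define $b,z\in B$ by
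\[
b(x,y)=(x,y+(m+1)x+1),\qquad z(x,y)=(x,y+1),
\]
and choose $h\in G$ with $\varepsilon(h)=1$. All $\gen b$-orbits are infinite, so $C_G(b)\leq B\leq H$. Consequently, $b$ and $hbh^{-1}$ are not conjugate in $H$.

Let $K\leq H$ be normal of finite index $n$ in $G$. Write $n=n_1k$, where $k$ is prime to $m$ and every prime divisor of $n_1$ divides $m$. Choose $x\in\Z$ with $n_1\mid(m+1)x+1$, and put $\xi=(x,0)$. Then $b^k\xi\in\gen{z^n}\xi$ and $z^n\in K$. By \eqref{eq:shift}, the function $f=\sum_{i=0}^{k-1}\delta_{b^i\xi}(1)$ commutes with $b$ modulo $K$.

Since $\varepsilon(f)=k$ is prime to $m$, the coset $h\gen f$ meets $H$. So $b$ and $hbh^{-1}$ are conjugate in $H/K$. Every finite quotient of $H$ factors through such a group $H/K$, and hence $H$ is not CS.
\end{proof}

Permutational wreath products are the graph wreath products over complete graphs. Since Ferov's theorem~\cite{Fer} handles graph products, and Needham's~\cite{Nee} handles residual finiteness, it is natural to ask the following.

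\begin{question}
Which graph wreath products are $\C$-hereditarily conjugacy separable?
\end{question}

\end{document}
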